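\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{fact}[prop]{Fact}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\def\tp{\mathrm{tp}}
\def\stp{\mathrm{stp}}
\def\acl{\mathrm{acl}}
\def\cl{\mathrm{cl}}
\def\Rs{\mathbb R^*}
\def\eps{\varepsilon}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\title{Unimodularity in infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The counting argument behind Hrushovski's unimodularity theorem is extended to regular types of arbitrary rank. It is shown that in a pseudofinite superstable theory without the dimensional order property every regular type is locally modular. This solves a problem of Pillay for all classifiable theories. An exact counting theorem is obtained in the non-multidimensional case.
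\end{abstract}
\maketitle

\section*{Introduction}
Zilber proved that the strongly minimal sets of a totally categorical theory are locally modular (see \cite{Z}), and Hrushovski \cite{H92} identified unimodularity as the counting principle responsible. Building on this and on \cite{KP}, Pillay \cite{P14} showed that pseudofinite theories of finite Lascar rank are one-based. He then asked for a proof that every regular type in a pseudofinite stable theory is locally modular \cite[Problem 2.2]{P14}. Garc\'ia and Wagner \cite{GW} developed unimodularity for stationary types of finite rank, and pointed out the obstacle to going further: near a regular type $p$ of infinite rank, algebraic closure has to be replaced by $p$-closure, and there are no finite multiplicities to compare. Indeed, Gunatilleka \cite[Theorem 6.1]{Gun} later found a pseudofinite $\omega$-stable theory with a regular type which is not locally modular.

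We shall show that among superstable theories every such example has the dimensional order property.

\begin{main}
In a pseudofinite superstable theory without the dimensional order property, every regular type is locally modular.
\end{main}

There is no assumption on the rank, the depth or the language. So for pseudofinite theories Zilber's conclusion passes from the uncountably categorical to all classifiable theories, and a countable counterexample to Pillay's problem must have $2^\kappa$ models in every uncountable cardinality $\kappa$. Gunatilleka's example shows that the hypothesis on the dimensional order property cannot be dropped.

The idea is as follows. A type $p$ which is not locally modular carries a rich family of plane curves. Two generic curves meet in a set of $p$-weight zero, which may be infinite but has a non-standard cardinality $\lambda$. Without the dimensional order property $\lambda$ is constant, whereas the Cauchy--Schwarz inequality forces it to vary. This is a form of the B\'ezout count in \cite{H92}. The new difficulty is that the discrepancy can be as small as that between $\lambda^2$ and $\lambda(\lambda-1)$, so it does not suffice to know that non-generic sets have infinitesimal density. We obtain the sharper estimate required by using the intersection points themselves to produce many disjoint translates of any non-generic set.

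The paper is organized as follows. In Section 1 we count co-analysable sets, and prove an exact counting theorem for non-multidimensional theories (Theorem \ref{counting}) which extends those of Pillay \cite{P14} and Van Abel \cite{VA}. In Section 2 we show that near a regular type of depth zero, sets of weight zero have generically constant cardinality. Section 3 constructs the curves, and Section 4 proves the density estimate which replaces unimodularity. The Main Theorem is deduced in Section 5.

Throughout, $T=T^{eq}$ is complete, superstable and pseudofinite. Take an ultraproduct of finite structures which is a model of $T$, each factor being enriched by the real field, by sorts for all relations and all real-valued functions on it, and by summation. We work in a sufficiently saturated and homogeneous elementary extension. Sets definable in the enriched language are called \emph{internal}; an internal set $X$ of tuples has a cardinality $|X|$ in the non-standard reals $\Rs$. All other model-theoretic terms refer to $T$. Saturation yields:
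\begin{itemize}
\item[$(*)$] An internal set containing a set $X$ type-definable over $A$ contains an $A$-definable superset of $X$.
\end{itemize}
We write $R$ for Shelah's rank $R^\infty$, and $N[a]$ for an a-prime model over $Na$ when $N$ is an a-model. The fibres of a relation $C(x,y)$ are denoted by $C_x$ and $C^y$. For stability theory we refer to \cite{Mak,P96,Sh}.

\section{Co-analysability}
The following notion comes from \cite{HHM}. Counting along such fibrations goes back to Zilber's stratifications; see also \cite{VA,vdD}.

\begin{defn}[Co-analysable]
Let $D$ be a non-empty definable set. A definable set $X$ is \emph{co-analysable in $D$ in $0$ steps} if it is finite, and \emph{in $n+1$ steps} if there is a definable $C\subseteq X\times D^m$ projecting onto $X$ such that every $C^d$ is co-analysable in $D$ in $n$ steps.
\end{defn}

By induction, this property passes to definable subsets and finite unions, and persists if $n$ or $D$ is increased.

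\begin{lemma}\label{open}
Let $D$ and the family $(X_b)_b$ be $A$-definable. The set of $b$ such that $X_b$ is co-analysable in $D$ in $n$ steps is a union of $A$-definable sets.
\end{lemma}
\begin{proof}
This is clear for $n=0$. Suppose $C(c)$ witnesses that $X_b$ is co-analysable in $n+1$ steps. By induction and compactness, $\{c\}\times D^m$ lies in an $A$-definable set $G$ such that $C(c')^d$ is co-analysable in $n$ steps for all $(c',d)\in G$. Now take the set of $b'$ for which there is $c'$ such that $\{c'\}\times D^m\subseteq G$ and $C(c')$ projects onto $X_{b'}$.
\end{proof}

\begin{lemma}\label{coan}
Let $(D_i:i\in I)$ be non-empty definable sets. If every non-algebraic global type in $X$ is non-orthogonal to a type in some $D_i$, then $X$ is finite or co-analysable in a finite disjoint union of the $D_i$.
\end{lemma}
\begin{proof}
We use induction on $R(X)$. By compactness it is enough to find a co-analysable set in each non-algebraic global type $r$ in $X$. Choose $B$ over which $r$ is based and $X$ and all $D_i$ are defined, and $x\models r|B$ forking over $B$ with some $d\in D_i$. Then $x\in Y_d$ for a $B$-definable family of subsets of $X$ with $R(Y_d)<R(X)$. So $Y_d$ is co-analysable, say in $n$ steps, in a finite disjoint union $D$ which we may take to include $D_i$. By Lemma \ref{open} we may assume the same of all $Y_{d'}$ with $d'\in D_i$. Their union belongs to $r$, and is co-analysable in $D$ in $n+1$ steps.
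\end{proof}

If $C\subseteq X\times D^m$ projects onto $X$ and $f$ is an internal function on $X$, then
\begin{equation}\label{double}
\sum_{x\in X}f(x)=\sum_{d\in D^m}\ \sum_{x\in C^d}\frac{f(x)}{|C_x|}.
\end{equation}

\begin{prop}\label{invariance}
Let $D$ and $(X_b)_b$ be $A$-definable. If $X_b$ is co-analysable in $D$, and $b$ and $b'$ have the same type over $A\cup D$, then $|X_b|=|X_{b'}|$.
\end{prop}
\begin{proof}
Write $\approx$ for equality of types over $A\cup D$. For every $c$ there is $c'$ with $bc\approx b'c'$. Indeed, by stability $\tp(bc/A\cup D)$ is definable over $AD_0$ for some $D_0\subseteq D$ of size at most $|T|+|A|$, and is then implied by $\tp(bc/AD_0)$.

We show by induction on the number of steps that if $f$ and $f'$ are internal functions on $X_b$ and $X_{b'}$, with $f(x)=f'(x')$ whenever $bx\approx b'x'$, then they have the same sum. For finite $X_b$, apply the first paragraph to an enumeration of $X_b$. Otherwise let $C=C(c)$ be as in the definition, choose $c'$ with $bc\approx b'c'$, and put $C'=C(c')$. Fix $d\in D^m$, so $bcd\approx b'c'd$. If $bcdx\approx b'c'dx'$, then $C_x$ and $C'_{x'}$ are the same subset of $D^m$, whence $f(x)/|C_x|=f'(x')/|C'_{x'}|$. By induction the inner sums in (\ref{double}) agree for every $d$, and the result follows.
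\end{proof}

The next theorem is not needed later. It addresses the question in \cite{P14} of how far precise counting extends beyond strongly minimal sets.

\begin{theorem}\label{counting}
Suppose $T$ is non-multidimensional. Let $(p_i:i\in I)$ represent the non-orthogonality classes of regular types, let $D_i$ be a definable set of least rank containing a type non-orthogonal to $p_i$, and let $M$ be a model over which all $D_i$ are defined.
\begin{enumerate}
\item For every $M$-definable family $(X_b)_b$, the function $b\mapsto|X_b|$ takes finitely many values, each on an $M$-definable set. They lie in the field $K$ generated by the cardinalities of the $M$-definable subsets of the $D_i$.
\item If $T$ is totally transcendental and the $D_i$ are instead chosen of least Morley rank and of degree one, the same holds with $K=\mathbb Q(|D_i|:i\in I)$.
\end{enumerate}
\end{theorem}
\begin{proof}
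Call a function \emph{constructible} if it takes finitely many values, all in $K$ and each on an $M$-definable set. Call an $M$-definable family $(X_b)_b$, or a single such set, \emph{summable} if $\sum_{x\in X_b}f(x,b,u)$ is constructible for all constructible $f$. It suffices to check this for characteristic functions, and on some $M$-definable neighbourhood of each parameter. Finite products and disjoint unions of summable sets are summable.

If $D$ is summable and $X_b$ is co-analysable in $D$, then the family is summable near $b$. This is clear for finite $X_b$. For the inductive step, choose $G$ as in Lemma \ref{open} such that the family $(C(c')^d:(c',d)\in G)$ is summable. Then the right-hand side of (\ref{double}) is constructible in $(b',c',u)$, and the left-hand side does not depend on $c'$.

Every non-algebraic type in a definable set $X$ is non-orthogonal to some $p_j$, and hence to a type in $D_j$; moreover the rank of $D_j$ is at most that of $X$. By Lemma \ref{coan} it only remains to show that each $D_i$ is summable, which we do by induction on its rank. Let $X_b\subseteq D_i$. The global types of maximal rank in $D_i$ form a compact space on which restriction to $M$ is injective, and thus a homeomorphism onto its image. So there is an $M$-definable $D'\subseteq D_i$ such that $X_b\triangle D'$ has smaller rank than $D_i$; in case (2) we can take $D'=\emptyset$ or $D'=D_i$. By Lemma \ref{coan}, the inductive hypothesis and the previous paragraph,
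$$|X_{b'}|=|D'|+|X_{b'}\setminus D'|-|D'\setminus X_{b'}|$$
is constructible for $b'$ near $b$.
\end{proof}

\begin{example}
An ultraproduct of equivalence relations with classes of sizes $n,n+1,\ldots,2n$ is $\omega$-stable without the dimensional order property, but its classes have infinitely many cardinalities. So Theorem \ref{counting} does not hold under the hypotheses of the Main Theorem.
\end{example}

\section{Small sets}
We first recall what we need from classification theory. A \emph{triangle} is a dependent but pairwise independent triple of realizations of regular types. A regular type $p$ has \emph{depth zero} if for every a-model $N$ on which it is based and every $a\models p|N$, all non-algebraic types over $N[a]$ are non-orthogonal to $N$.

\begin{fact}[see \cite{Mak,P96,Sh}]\label{amodels}
Let $N$ be an a-model.
\begin{enumerate}
\item Non-orthogonal types over $N$ have realizations which are dependent over $N$. If they are regular, their realizations have $N$-isomorphic a-prime models. A non-trivial regular type over $N$ has three realizations forming a triangle.
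\item Every type over $N$ is domination-equivalent to a product of regular types over $N$.
\item The model $N[t]$ is dominated by $t$ over $N$. If $te$ is dominated by $t$ over $N$, then $e$ lies in some $N[t]$. If $t\ind_Nt'$, then $N[t][t']$ is a-prime over $Ntt'$.
\item A stationary type which is based on $\acl(Nb)$ and non-orthogonal to $N$ is non-orthogonal to its image under any $N$-automorphism $\sigma$ with $\sigma(b)\ind_Nb$.
\end{enumerate}
\end{fact}

\begin{fact}\label{classical}
Triviality and local modularity of regular types are invariant under parallelism and non-orthogonality \cite{H87}. If $T$ does not have the dimensional order property, every non-trivial regular type has depth zero \cite[X.7]{Sh}; see also \cite{BHHL}.
\end{fact}

From now on $p$ is a non-trivial regular global type.

\begin{defn}[Small]
A definable set is \emph{small} if every global type in it is orthogonal to $p$.
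\end{defn}

Thus $X$ is small if and only if $a\ind_Bx$ for all $x\in X$, all $B$ over which $X$ is defined and $p$ is based, and all $a\models p|B$. It follows that the union of a definable family of small sets indexed by a small set is small. In particular, smallness is preserved by finite unions, finite products and definable images.

The next lemma is a version of the definability of $p$-weight, due to Hrushovski and Shelah \cite{HS}. We include a proof of the form we need.

\begin{lemma}\label{theta}
There are an a-model $M$ and a non-small $M$-definable set $\theta$ such that:
\begin{enumerate}
\item Every definable subset of $\theta$ which forks over $M$ is small.
\item In any $M$-definable family of subsets of $\theta$, smallness is an $M$-definable condition.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta_0$ be a non-small set of least rank $\alpha$, and $p_0$ a global type in $\theta_0$ non-orthogonal to $p$. Work over an a-model $M$ over which $\theta_0$ is defined and $p,p_0$ are based. Let $(a,b',c')$ be a triangle of realizations of $p$. Choose $b,c\models p_0$ forking with $b'$ and $c'$ respectively, with $b\ind_{b'}a$ and $c\ind_{c'}a$. Then $a\ind b$ and $a\ind c$. But $a$ forks with $bc$, as otherwise regularity would yield $a\ind bcb'c'$.

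Let $e\in\acl(b)$ be a finite tuple interalgebraic with the canonical base of $\stp(ac/b)$. Then $R(e)\le\alpha$, and $a$ forks with $ec$. By definability of $p$ there is $\psi(x,y,z)\in\tp(a,e,c)$ no instance $\psi(x,e',c'')$ of which lies in $p$. Moreover $e$ is algebraic over a Morley sequence $(a_ic_i:i<n)$ in $\stp(ac/b)$, by a formula $\chi(y,\bar x,\bar z)$ which always has finitely many solutions in $y$, and $\bar a\models p^{(n)}|e$. Choose $\theta\in\tp(e)$ of rank at most $\alpha$ such that for every $y\in\theta$ the formula
$$\exists\bar z\in\theta_0^n\ \Big[\chi(y,\bar x,\bar z)\land\bigwedge_{i<n}\psi(x_i,y,z_i)\Big]$$
lies in $p^{(n)}(\bar x)$. Then (1) holds by minimality of $\alpha$.

We claim that a definable $X\subseteq\theta$ is non-small if and only if for some $z$ the formula $\exists y\in X\,\psi(x,y,z)$ lies in $p(x)$. This implies (2), and taking $z=c$ shows that $\theta$ is not small. The condition is sufficient by the choice of $\psi$. Conversely, let $X$ be $B$-definable and $y\in X$ with $\stp(y/B)$ non-orthogonal to $p$. Take $\bar x\models p^{(n)}|By$, and $\bar z$ as displayed. If each $z_i$ forked with $x_i$ over $B$, then $\bar z$, and hence $y$, would lie in a small $B\bar x$-definable set, which is impossible as $y\ind_B\bar x$. So $x_i\models p|Bz_i$ for some $i$, and $z_i$ is as required.
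\end{proof}

Both properties persist if $\theta$ is shrunk or $M$ is enlarged. \emph{From now on all parameter sets contain $M$, and if no parameters are mentioned for a type, a weight or a generic tuple, we mean $M$.}

\begin{defn}[Generic]
Let $\cl(A)$ be the union of the small $A$-definable subsets of $\theta$. The elements of $\theta\setminus\cl(A)$ are \emph{generic over $A$}.
\end{defn}

\begin{lemma}\label{geometry}
\begin{enumerate}
\item An element is generic over $A$ if and only if it is generic and independent of $A$ over $M$.
\item If $z$ lies in a small $A$-definable set, then $\cl(Az)=\cl(A)$.
\item The operator $\cl$ is a pregeometry on $\theta$, and generic types are regular.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) One direction is Lemma \ref{theta}(1). Suppose $b\ind A$ and $b\in X_a$, where $X_a$ is small and $a\in A$. By Lemma \ref{theta}(2) we may assume all $X_{a'}$ are small, and by finite satisfiability $b\in X_{a'}$ for some $a'\in M$.

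(2) Suppose $b\in X_z$, where again all $X_{z'}$ are small, and $z$ lies in the small $A$-definable set $Z$. Then $b$ lies in the small set $\bigcup_{z'\in Z}X_{z'}$.

(3) Transitivity follows from (2), and exchange from (1) and symmetry of forking. By (1) and (2) a generic type is orthogonal to every type containing a small set, and in particular to its forking extensions.
\end{proof}

We denote the dimension in this pregeometry by $w(a/A)$ and call it \emph{weight}. A tuple $a\in\theta^n$ is \emph{generic over $A$} if $w(a/A)=n$. We shall use the following consequences freely. Weight is additive, and preserved under non-forking extensions. The type of a generic tuple is determined by the types of its coordinates. By Lemma \ref{theta}(2), the condition $w(a/b)\ge n$ is type-definable in $(a,b)$. By compactness, an $A$-definable subset of $\theta^m$ is small if and only if all its points have weight zero over $A$.

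\begin{lemma}\label{triangles}
After shrinking $\theta$ and replacing $p$ by a non-orthogonal regular type, we may assume:
\begin{enumerate}
\item The type $p$ is generic, and all generic types are non-orthogonal to $p$.
\item There is an $M$-definable $\Delta\subseteq\theta^3$ on which each coordinate lies in the closure of the other two, and such that every generic pair $(a,b)$ extends to some $(a,b,c)\in\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Some global type in $\theta$ is non-orthogonal to $p$. It is generic, and we replace $p$ by it; this does not affect smallness. Call a definable subset of $\theta^3$ \emph{thin} if on it each coordinate lies in the closure of the other two. Every triangle of generic elements lies in a thin $M$-definable set. Take such a set $\Delta_0$ for a triangle of realizations of $p$, and let $\theta'\in p$ be the set of $b\in\theta$ such that $\exists z\,\Delta_0(x,b,z)$ lies in $p(x)$. If $b\in\theta'$ is generic, $a\models p|b$ and $(a,b,c)\in\Delta_0$, then $(a,b,c)$ is a triangle, so $\tp(b)$ is non-orthogonal to $p$. Replacing $\theta$ by $\theta'$ gives (1).

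By Fact \ref{amodels}(1) every generic element now has the same closure as some realization of $p$, so every generic pair extends to a triangle in $\theta$. By compactness a finite union of thin sets satisfies (2).
\end{proof}

\begin{defn}[Exact]
The set $\theta$ is \emph{exact} if for every a-model $N\supseteq M$ and every $N$-definable family $(X_t:t\in\theta^n)$ of subsets of $\theta^m$, we have $|X_t|=|X_{t'}|$ whenever $t\equiv_Nt'$ are generic over $N$ and $X_t$ is small.
\end{defn}

\begin{prop}\label{exact}
If $p$ has depth zero, then $\theta$ is exact.
\end{prop}
\begin{proof}
First, if $N\supseteq M$ is any a-model and $t\in\theta^n$ is generic over $N$, then every non-algebraic type over $N[t]$ is non-orthogonal to $N$. For $n=1$ this follows from Lemma \ref{triangles}(1) and Fact \ref{amodels}(1). The general case follows by induction from Fact \ref{amodels}(2,3), since non-orthogonality is transitive on regular types.

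Now let $N$, $X_t$ and $t'$ be as in the definition, with $X_t$ infinite. Choose $s\equiv_Nt$ generic over $Ntt'$. We claim that every non-algebraic global type $r$ in $X_t$ is non-orthogonal to a type in $X_s$.

By superstability $r$ is based on $\acl(Nte)$ for some finite tuple $e$ from $X_t$. Choose an a-model $N'\supseteq N$ with $t\ind_NN'$ and $R(e/N't)$ minimal. Then $t$ dominates $te$ over $N'$: any $c\ind_{N'}t$ lies in an a-model $N''\supseteq N'$ independent of $t$, and minimality gives $e\ind_{N't}N''$. So $r$ is based on some $N'[t]$, and is non-orthogonal to $N'$. By Fact \ref{amodels}(4) it is non-orthogonal to a type in $X_{s'}$, for some $s'\equiv_Nt$ generic over $Nte$. Since $X_t$ is small, $s$ is also generic over $Nte$. Hence $s$ and $s'$ are conjugate over $\acl(Nte)$, which proves the claim.

By Lemma \ref{coan} the set $X_t$ is co-analysable in $X_s$. As $X_s$ is small, $t$ and $t'$ remain generic over $Ns$ together with any tuple from $X_s$, so they have the same type over $Ns\cup X_s$. Proposition \ref{invariance} yields $|X_t|=|X_{t'}|$.
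\end{proof}

A \emph{box} of a partition of $\theta$ is a cartesian product of its parts.

\begin{lemma}\label{boxes}
Suppose $\theta$ is exact, and $(X_t:t\in\theta^n)$ is an $M$-definable family of subsets of $\theta^m$ with $X_t$ small for generic $t$. Then there is a finite $M$-definable partition of $\theta$ such that $|X_t|$ is constant on the generic tuples of each box.
\end{lemma}
\begin{proof}
Let $\Omega_n$ be the compact space of types of generic $n$-tuples. By exactness and $(*)$, the cardinality $|X_t|$ is a locally constant function on $\Omega_n$. The natural map $\Omega_n\to\Omega_1^n$ is a continuous bijection, and thus a homeomorphism.
\end{proof}

\section{Plane curves}
No counting is used in this section. Our aim is a family of plane curves with a member through three generic points. Such families are usually obtained from the fact that pseudolinear types are linear, which rests on the group configuration (see \cite{Bue} for strongly minimal sets). We give a direct argument.

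\begin{lemma}\label{common}
Let $x,a,b$ be tuples from $\theta$ with $w(x/a)=w(x/b)=w(x/ab)<w(x)$. Then $\cl(a)\cap\cl(b)$ contains a realization of $p$.
\end{lemma}
\begin{proof}
Let $e$ be a finite tuple interalgebraic with the canonical base of $\stp(x/ab)$. As $w(x/e)<w(x)$, some generic tuple forks with $e$, so $\tp(e)$ is non-orthogonal to $p$. By Fact \ref{amodels}(1) some $c\models p$ forks with $e$. Take a finite Morley sequence $\bar x$ in $\stp(x/ab)$, independent of $c$ over $ab$, with $e\in\acl(\bar x)$. Then $c\in\cl(\bar x)$. Let $u$ consist of a basis over $ab$ of each term of $\bar x$. By assumption these are also bases over $a$, so $c\in\cl(au)$. As $u$ is generic over $abc$, we get $c\in\cl(a)$. Similarly $c\in\cl(b)$.
\end{proof}

\begin{lemma}\label{plane}
Suppose $p$ is not locally modular. After enlarging $M$, there are generic pairs $L=(z,y)$ and $P$ of realizations of $p$ such that:
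\begin{enumerate}
\item $(P,z)$ is generic and $y\in\cl(Pz)$; in particular $w(L/P)=w(P/L)=1$.
\item $\cl(L)\cap\cl(P)$ contains no realization of $p$.
\item If $L'\equiv_PL$ and $w(LL'/P)=2$, then $(L,L')$ is generic and $P\in\cl(LL')$.
\end{enumerate}
\end{lemma}
\begin{proof}
The pregeometry on the realizations of $p$ is not modular. So in it there are a finite set $A$, a non-empty tuple $P$ and points $z,y$ such that $y\in\cl(APz)$, but $y\notin\cl(Acz)$ for all $c\models p$ in $\cl(AP)$. Choose these with $P$ as short as possible. Then $P$ is generic over $A$ of length at least two, $y\notin\cl(Az)$, and $y,z\notin\cl(AP)$. Let $u$ be a coordinate of $P$. By minimality, applied over $Au$, there is $c\models p$ in $\cl(AP)$ with $y\in\cl(Aucz)$. So $(u,c)$ could have been chosen for $P$, and $P$ has length two.

Replace $M$ by $M[A]$. By domination, weight over $M[A]$ agrees with weight over $MA$. Now (1) is clear, and (2) follows by exchange. If $(L,L')$ in (3) is not generic, then $w(L'/L)=w(L'/P)=w(L'/LP)=1$, and Lemma \ref{common} contradicts (2). As $w(LL'P)=4$, we get $P\in\cl(LL')$.
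\end{proof}

\begin{prop}\label{curves}
Suppose $p$ is not locally modular. After enlarging $M$, there is an $M$-definable family $(C_t:t\in\theta^6)$ of subsets of $\theta^2$ such that:
\begin{enumerate}
\item If $x\in C_t$, then $w(x/t)\le1$ and $w(t/x)\le5$.
\item If $t$ is generic, $n\le3$ and $x_1,\ldots,x_n\in C_t$ with $w(\bar x/t)=n$, then $\bar x$ is generic.
\item If $t\models p^{(6)}$, there is $x\in C_t$ with $w(x/t)=1$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Phi(z,y;P)$ be the type given by Lemma \ref{plane}. Take $(t,\xi)\models p^{(7)}$, where $t$ consists of three pairs $t_1,t_2,t_3$. Choose $u,v,z$ with
$$\Phi(\xi,u;t_1),\qquad\Phi(\xi,v;t_2),\qquad\Phi(\xi,z;t_3).$$
Then $(u,v,z)\models p^{(3)}$, so there is $y$ with $\Phi(z,y;u,v)$. Put $\pi=\tp(\xi,y,t)$.

Suppose $(\xi_i,y_i,t)\models\pi$ for $i=1,2,3$, with $\bar\xi$ generic over $t$. We claim that $(\bar\xi,\bar y)$ is generic. Choose corresponding $u_i,v_i,z_i$, and put $P_i=(u_i,v_i)$ and $L_i=(z_i,y_i)$. By Lemma \ref{plane}(3), over $\bar\xi$ any two of the $u_i$ have the same closure as $t_1$, and likewise for the $v_i$ and $t_2$, and for the $z_i$ and $t_3$. Hence over $\bar\xi$ any two of the $P_i$ together with any two of the $z_i$ form a generic tuple, each $P_i$ lies in the closure of the other two, and so does each $z_i$. In particular $(\bar\xi,L_1,L_2)$ is generic.

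If the claim fails, then $y_3\in\cl(\bar\xi y_1y_2)$, so $L_3\in\cl(\bar\xi L_1L_2)$. The tuple $x=(\bar\xi,L_1,P_3)$ has weight $7$, and
\begin{align*}
w(x/L_2)&\le5+w(P_3/L_3)=6,\\
w(x/P_2)&\le5+w(P_1/L_1)=6,\\
w(x/P_2L_2)&\ge w(\bar\xi P_1z_1/P_2z_2)=6.
\end{align*}
So all three are equal to $6$, and Lemma \ref{common} contradicts Lemma \ref{plane}(2). This proves the claim.

It follows that realizations of $\pi$ satisfy (1), and that no three realizations $(x_i,t)$ of $\pi$ satisfy the type-definable condition
$$w(t)\ge6,\qquad w(\bar x/t)\ge3,\qquad w(t/\bar x)\ge4.$$
By compactness both statements hold for some formula in $\pi$, which we take to define $x\in C_t$. Then (1) and (3) hold. In (2) for $n=3$ we get $w(\bar x)=9-w(t/\bar x)\ge6$. For smaller $n$, add independent conjugates of $x_1$ over $t$.
\end{proof}

\begin{cor}\label{meet}
\begin{enumerate}
\item If $t$ and $s$ are generic and $w(ts)\ge10$, then $C_t\cap C_s$ is small.
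\item Let $\bar x$ be a generic tuple of $n\le2$ points of $C_t\cap C_s$. If $w(ts/\bar x)=12-2n$, then $(t,s)$ is generic.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Otherwise there is a triple $\bar x$ of points of $C_t\cap C_s$ with $w(\bar x/ts)=3$. It is generic, so $w(t/\bar x)=w(s/\bar x)=3$. Thus $w(ts\bar x)\le12$ and $w(ts)\le9$.

(2) As $w(t\bar x)\le w(t)+n$, we have $w(t/\bar x)\le w(t)-n$, and similarly for $s$. So $t$ and $s$ are generic. Since $w(ts\bar x)=12$, we have $w(ts)\ge10$. By (1) we get $\bar x\in\cl(ts)$, whence $w(ts)=12$.
\end{proof}

\section{Unimodularity for regular types}
In this section we assume that $\theta$ is exact. We shall show that, once a small set has been discarded, non-generic sets are negligible on the following scale.

\begin{defn}[Free, Pure]
A positive $\nu\in\Rs$ is \emph{free} if for every $A$ there is an internal set $S$ with $|S|\ge\nu$, contained in a small subset of $\theta$, whose elements are generic and pairwise independent over $A$.

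An internal set $X\subseteq\theta^m$ is \emph{$n$-pure over $A$} if its points have weight at most $n$ over $A$, and $\nu|Y|\le|X|$ whenever $\nu$ is free, $B\supseteq A$, and $Y\subseteq X$ is an internal set whose points have weight less than $n$ over $B$. A \emph{pure} set is an $M$-definable subset of $\theta$ which is $1$-pure over $M$.
\end{defn}

Clearly $1$ is free. Sums of free numbers are free: choose the second set over parameters defining a small superset of the first, and use Lemma \ref{geometry}(2). By $(*)$, an $M$-definable $U\subseteq\theta$ is pure if and only if $\nu|Z|\le|U|$ for all free $\nu$ and all small $Z\subseteq U$.

\begin{lemma}\label{closure}
Work over a fixed set $A$.
\begin{enumerate}
\item A finite disjoint union of $n$-pure sets is $n$-pure.
\item If $X$ is $n$-pure and $X'$ is $n'$-pure, then $X\times X'$ is $(n+n')$-pure.
\item Let $X$ be $n$-pure, and let $X_0\subseteq X$ contain all its points of weight $n$. Suppose a coordinate projection $\pi$ maps the internal set $\tilde X$ onto $X_0$ with fibres of constant cardinality, and $x\in\cl(A,\pi(x))$ for all $x\in\tilde X$. Then $\tilde X$ is $n$-pure.
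\end{enumerate}
\end{lemma}
\begin{proof}
(1) is clear. For the others, let $\nu$, $B$ and $Y$ be as in the definition.

(2) If $w(x/B)=n$, then $2\nu|Y_x|\le|X'|$. So the internal set of $x\in X$ for which this inequality fails has cardinality at most $|X|/2\nu$, and $\nu|Y|\le|X||X'|$.

(3) We have $2\nu|\pi(Y)|\le|X|\le2|X_0|$. Now multiply by the fibre size.
\end{proof}

\begin{theorem}\label{pure}
Every $M$-definable subset of $\theta$ is the disjoint union of a small set and finitely many pure sets.
\end{theorem}
\begin{proof}
Let $\Delta$ be as in Lemma \ref{triangles}, and put $\alpha(a,b)=|\{c:(a,b,c)\in\Delta\}|$. Take a partition for $\alpha$ as in Lemma \ref{boxes}. It is enough to consider a non-small $M$-definable set $U$ contained in one of its parts. Put
$$\beta(a,c)=|\{b\in U:(a,b,c)\in\Delta\}|,$$
and refine the partition to $V_1,\ldots,V_r$ such that $\beta$ is also constant on the generic pairs of each box. Let $\alpha_j$ be the generic value of $\alpha$ on $V_j\times U$, and for $c\in V_i$ let $\beta_j(c)$ be the generic value of $\beta$ on $V_j\times V_i$; a box without generic pairs is given the value $0$. Note that $\alpha_j>0$ if $V_j$ is not small.

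Call $(a,b)\in V_j\times U$ \emph{good} if $\alpha(a,b)=\alpha_j$, and $\beta(a,c)=\beta_j(c)$ whenever $(a,b,c)\in\Delta$. The good pairs form an internal set containing all generic pairs in $\theta\times U$. By $(*)$ it contains an $M$-definable set $G$ with the same property. Let $U'$ be the set of $b\in U$ such that $\theta\setminus G^b$ is small. It is $M$-definable and contains all generic elements of $U$, so $U\setminus U'$ is small. We shall show that $U'$ is pure.

Let $Z\subseteq U'$ be small and $A$-definable, and let $\nu$ be free. As $r\nu$ is free, some $V_j$ contains an internal set $S$ with $|S|\ge\nu$ of generic and pairwise independent elements over $A$, such that $S$ lies in a small set definable over some $A'\supseteq A$. Fix $a'\in V_j$ generic over $A'$; it remains generic over $A'$ and any tuple from $S$. For $a\in S$ put
$$Y_a=\{c:\exists b\in Z\ (a,b,c)\in\Delta\},\qquad Z_a=\{b'\in U:\exists c\in Y_a\ (a',b',c)\in\Delta\}.$$
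If $b\in Z$, then $a$ is generic over $Ab$, so $(a,b)$ is good. If $c\in Y_a$, then $\cl(Ac)=\cl(Aa)$, so $(a',c)$ is generic. Hence $(a',b')$ is generic for all $b'\in Z_a$, and $Z_a\subseteq U'$. Counting pairs $(b,c)$ and then pairs $(b',c)$, we obtain
$$\alpha_j|Z|\le\sum_{c\in Y_a}\beta(a,c)=\sum_{c\in Y_a}\beta_j(c)=\sum_{c\in Y_a}\beta(a',c)\le\alpha_j|Z_a|.$$
Finally, $b'\in Z_a$ implies $a\in\cl(Aa'b')$. Since two distinct elements of $S$ have weight two over $Aa'$, the sets $Z_a$ are pairwise disjoint. Therefore $\nu|Z|\le\sum_{a\in S}|Z_a|\le|U'|$.
\end{proof}

Thus correspondences with small fibres are balanced, in the sense of \cite{GW}, up to an infinitesimal error. For finite fibres there is no error, and we recover unimodularity.

\begin{cor}
Let $U$ be pure and non-empty, and let $C\subseteq U^n\times U^n$ be $M$-definable with all fibres small. If $|C_x|=k$ and $|C^y|=\ell$ for all generic $x,y\in U^n$, then $\nu|k-\ell|\le\max(k,\ell)$ for every free $\nu$.
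\end{cor}
\begin{proof}
The set $C'=\{(x,y)\in C:|C^y|=\ell\}$ has at most $\ell|U|^n$ elements, and $C'_x=C_x$ for generic $x$. As $U^n$ is $n$-pure, $(1-1/\nu)k\le\ell$. We conclude by symmetry.
\end{proof}

We shall need Theorem \ref{pure} in families.

\begin{cor}\label{families}
Let $X\subseteq\theta^j\times\theta^m$ be $M$-definable, with all points of weight at most $j+n$, where $n\ge1$. There is an internal $X'\subseteq X$ such that for every generic $y\in\theta^j$ the fibre $X'_y$ is $n$-pure over $y$, and contains all $z\in X_y$ with $w(z/y)=n$.
\end{cor}
\begin{proof}
The set of $(y,z)\in X$ with $y$ generic and $w(z/y)=n$ is type-definable. By compactness it is covered by disjoint $M$-definable sets $X(\sigma)\subseteq X$, indexed by the sets $\sigma$ of $n$ coordinates, such that $z\in\cl(yz_\sigma)$ on $X(\sigma)$. Put
$$f_\sigma(y,u)=|\{z:(y,z)\in X(\sigma),\ z_\sigma=u\}|.$$
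By Lemma \ref{boxes} and Theorem \ref{pure} we can partition $\theta$ into a small set and finitely many pure sets such that each $f_\sigma$ is constant on the generic tuples of each box. Let $X'$ consist of those $(y,z)\in X(\sigma)$, for any $\sigma$, such that $(y,z_\sigma)$ lies in a box with pure sides and $f_\sigma(y,z_\sigma)$ is the generic value on that box. For generic $y$ the fibre $X'_y$ contains the required points, and is $n$-pure by Lemma \ref{closure}.
\end{proof}

\section{Local modularity}

\begin{theorem}\label{lm}
If $\theta$ is exact, then $p$ is locally modular.
\end{theorem}
\begin{proof}
Suppose not, and take $(C_t)_t$ as in Proposition \ref{curves}; exactness is preserved when $M$ is enlarged. The pairs $(x,x')$ which lie on some $C_t$ with $w(t/xx')\ge5$ form a type-definable set. It contains no generic pair, as $w(txx')\le8$. So it lies in an $M$-definable relation $E$ on $\theta^2$ containing no generic pair, and we may take $E$ reflexive and symmetric.

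If $t\models p^{(6)}$ and $x\in C_t$ with $w(x/t)=1$, and $s$ is an independent conjugate of $t$ over $x$, then $(t,s)\models p^{(12)}$ by Corollary \ref{meet}(2). Thus the numbers $\lambda$ and $\rho$ given by
\begin{equation}\label{typical}
|C_t\cap C_s|=\lambda,\qquad|E\cap(C_t\cap C_s)^2|=\rho\lambda^2
\end{equation}
satisfy $\lambda\ge1$ and $0<\rho\le1$. Call any pair $(t,s)$ satisfying (\ref{typical}) \emph{typical}. By Corollary \ref{meet}(1), Lemma \ref{boxes} and Theorem \ref{pure} there is a pure set $U\in p$ such that all generic pairs from $F=U^6$ are typical.

\medskip\emph{Step 1: The number $1/\rho$ is free.} Given $A$, take $(t,s)\models p^{(12)}|A$. With loops omitted, $E$ induces on $C_t\cap C_s$ a graph with $\lambda$ vertices and average degree $\rho\lambda-1$. By Tur\'an's theorem there is an internal set $S$ of at least $1/\rho$ pairwise non-adjacent vertices. For distinct $x,x'\in S$,
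$$12=w(ts/A)\le w(xx'/A)+w(t/xx')+w(s/xx')\le w(xx'/A)+8,$$
so $(x,x')$ is generic over $A$. Similarly each $x\in S$ is generic over $A$, by Proposition \ref{curves}(1). As $C_t\cap C_s$ is small, the first coordinates of the points of $S$ are as required.

Put $\eps=\rho/6$. Then $1/\eps$ is free as well.

\medskip\emph{Step 2: An upper bound.} Apply Corollary \ref{families} to the sets
$$\{(x,t):t\in F,\ x\in C_t\}\qquad\text{and}\qquad\{(x,x',t):t\in F,\ x,x'\in C_t\},$$
with $(j,n)=(2,5)$ and $(4,4)$, to obtain internal subsets $I$ and $J$ respectively. Let $g(x)$ be the number of typical $(t,s)\in F^2$ with $x\in C_t\cap C_s$, and $h(x,x')$ the number of those with $x,x'\in C_t\cap C_s$. By (\ref{typical}),
\begin{equation}\label{sums}
\sum_xg(x)\le\lambda|F|^2,\qquad\sum_{(x,x')\notin E}h(x,x')\le(1-\rho)\lambda^2|F|^2.
\end{equation}
If $x$ is generic, then $I_x\times I_x$ is $10$-pure over $x$, and its points of weight $10$ over $x$ are generic by Corollary \ref{meet}(2), hence typical. The same applies to $J_{xx'}\times J_{xx'}$, with weight $8$, if $(x,x')$ is generic. So all generic pairs belong to the internal set $Q$ of pairs $(x,x')\notin E$ such that
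$$(1-\eps)|I_x|^2\le g(x),\quad(1-\eps)|I_{x'}|^2\le g(x'),\quad(1-\eps)|J_{xx'}|^2\le h(x,x').$$
Put $W=\sum_{(x,x')\in Q}|I_x|\,|J_{xx'}|\,|I_{x'}|$. The Cauchy--Schwarz inequality and (\ref{sums}) give
\begin{equation}\label{upper}
W^2\le\Big(\sum_Q|J_{xx'}|^2\Big)\Big(\sum_Q|I_x|^2|I_{x'}|^2\Big)\le\frac{1-\rho}{(1-\eps)^3}\,\lambda^4|F|^6.
\end{equation}

\emph{Step 3: A lower bound.} The number $W$ counts the tuples $(s,x,t,x',s')$ with $(x,x')\in Q$, $s\in I_x$, $t\in J_{xx'}$ and $s'\in I_{x'}$. Let $(s,t,s')\in F^3$ be generic, and take any $x\in C_s\cap C_t$ and $x'\in C_t\cap C_{s'}$. Since no curve parameter is generic over a point on the curve, we have
$$w(x/s)=w(x/t)=w(x'/s')=w(x'/st)=1.$$
As $x\in\cl(st)$, this yields $w(xx'/t)=2$. So $(x,x')$ is generic by Proposition \ref{curves}(2), whence $w(t/xx')=4$ and $w(s/x)=w(s'/x')=5$. Therefore $(s,x,t,x',s')$ is counted by $W$.

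Thus every generic triple contributes $\lambda^2$ to $W$. The triples contributing less form an internal subset of the $18$-pure set $F^3$, so
$$W\ge(1-\eps)\lambda^2|F|^3.$$
Together with (\ref{upper}) we obtain $1-\rho\ge(1-\eps)^5\ge1-\frac56\rho$, contradicting $\rho>0$.
\end{proof}

\begin{theorem}\label{final}
In a pseudofinite superstable theory, every regular type of depth zero is locally modular. If the theory does not have the dimensional order property, every regular type is locally modular.
\end{theorem}
\begin{proof}
Trivial regular types are locally modular. For a non-trivial type $p$ of depth zero, choose $\theta$ and $M$ as in Section 2. By Fact \ref{amodels}(1), replacing $p$ in Lemma \ref{triangles} preserves the depth zero property over all a-models containing $M$, which is all that Proposition \ref{exact} uses. So $\theta$ is exact, and we conclude by Theorem \ref{lm} and Fact \ref{classical}.
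\end{proof}

\begin{cor}
Suppose a countable complete pseudofinite theory has fewer than $2^\kappa$ models of cardinality $\kappa$ for some uncountable $\kappa$. Then all its regular types are locally modular. Each of them is trivial, or non-orthogonal to the generic type of a type-definable abelian group.
\end{cor}
\begin{proof}
Such a theory is superstable without the dimensional order property \cite{Sh}, so Theorem \ref{final} applies. The last assertion is Hrushovski's theorem on locally modular regular types \cite{H87}.
\end{proof}

Theorem \ref{lm} also applies to the multidimensional exact classes of \cite{AMSW}, with no assumption on the dimensional order property.

\begin{cor}
In a superstable ultraproduct of a multidimensional exact class, every regular type is locally modular.
\end{cor}
\begin{proof}
By definition the cardinality in a definable family takes finitely many values, each on a $\emptyset$-definable set of parameters. This passes to imaginary sorts, on weighting each element by the inverse of the cardinality of its class. So $\theta$ is exact.
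\end{proof}

\begin{example}
Let $V$ be a non-principal ultraproduct of the vector spaces $\mathbb F_2^n$, with a predicate $D$ for a basis. Its theory is $\omega$-stable with two dimensions. One is carried by the strongly minimal set $D$, and the other by the generic type of $V$, which is regular, non-trivial and of rank $\omega$. As $D$ is not a boolean combination of cosets of definable subgroups, the theory is not one-based. So in infinite rank the conclusion of Theorem \ref{final} cannot be strengthened to one-basedness.
\end{example}

\section{Further remarks}
Garc\'ia and Wagner \cite{GW} suggest another substitute for unimodularity in infinite rank, \emph{Lascar unimodularity}, which asks that $U(a/b)=U(b/a)$ for any two realizations of a type. It does not imply local modularity, even for $\omega$-stable non-multidimensional theories. Consider a proper pair $k\subset K$ of algebraically closed fields. The generic type of $K$ is regular, and its geometry is that of algebraic dependence over $k$, so it is not locally modular. If two realizations $a,b$ are dependent, let $e\in k$ generate the field of definition of their locus over $k$. Then $e$ is interalgebraic with $b$ over $a$ and with $a$ over $b$, and independent of each, so $U(a/b)=U(e)=U(b/a)$. The proof of Theorem \ref{lm} suggests why rank is too coarse here: it cannot distinguish $\lambda^2$ from $\lambda(\lambda-1)$.

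We have not treated strictly stable theories. There a regular type need not admit a set $\theta$ as in Lemma \ref{theta}, and we do not know whether the Main Theorem remains true with superstability weakened to stability.

\end{document}
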